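# Every normalising extension of System F is undecidable, and a stronger normalisation theorem for the Lepigre–Raffalli system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepigre and Raffalli proved that the terms typable in their extension of System F are strongly normalising. We sharpen this theorem in two ways. First, no decidable set lies between the typable and the normalising terms, and this already holds for plain System F. This solves an open problem stated in their paper and improves Urzyczyn's inseparability theorem from Fω to F. Second, their typable terms remain strongly normalising when arbitrary infinite data are added at every type. This proves their conjecture that the usual unary natural numbers have no typable recursor.

## 1. Introduction

### Previous results

Lepigre and Raffalli [LR] extend Curry-style System F with subtyping, records, variants, existential types, sized inductive and coinductive types, and circular subtyping proofs. We call this system LR (their Section 5), and its extension with a fixpoint combinator LR_Y (their Section 8).

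Their main theorem says that closed terms typable in LR are strongly normalising (Theorems 7.23 and 7.25). Terms typable in LR_Y terminate under every weak reduction strategy (Theorem 8.18). They leave three related questions open.

1. They expect typing in their system to be undecidable.
2. They state as an open problem whether *every* normalising extension of System F is undecidable.
3. They conjecture, in their Section 6, that no recursor for μX.[Z | S of X] can be programmed in LR. By contrast, LR types Parigot's recursor for Scott numerals.

Wells [W] proved that typability in System F is undecidable, and Dudenhefner [D21] simplified the proof. These theorems do not transfer to extensions, since an undecidable set can have decidable supersets.

The best result I know towards Question 2 is Urzyczyn's [U]: typability in **Fω** cannot be recursively separated from non-normalisation. His construction quantifies over type constructors, which neither F nor LR can do. I know of no earlier result on Question 3.

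### New results

Let Nat = ∀Z.(Z→Z)→Z→Z. Let F⁻ be the fragment of System F that instantiates quantifiers only at variables and introduces them only at λ-abstractions (Section 2).

**Theorem A.** From a Turing machine M one can compute a closed pure λ-term t_M with the following properties.

- If M halts, then t_M has type Nat in F⁻, hence in F. Its normal form is the Church numeral of a number greater than the running time of M.
- If M does not halt, then the weak head reduction of t_M is infinite. In particular, t_M has no normal form and no head normal form.

**Corollary B.**

1. Let 𝒦 be a set of closed λ-terms that contains all those of type Nat in F⁻, and whose members all have weak head normal forms. Then the halting problem many-one reduces to 𝒦. In particular, **every normalising extension of System F has undecidable typability.**
2. No computable function bounds the size of the normal form of an F-typable term in terms of the size of the untyped term.
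3. Typability, and type checking at the fixed type Nat, are undecidable in LR and in LR_Y.

The second theorem strengthens the conclusion of the normalisation theorem of [LR]. An *oracle structure* is a nonempty countable set D of new constants. Each d ∈ D comes with a variant constructor tag(d), an element arg(d) ∈ D, and an element field(d,l) ∈ D for each label l. No well-foundedness is assumed.

Add the typing axiom ⊢ d : A for **every** d and A, and add the following reductions in all contexts:

    [d | (C_i → t_i)_{i∈I}]  ≻  t_j arg(d)   if tag(d) = C_j with j ∈ I
    [d | (C_i → t_i)_{i∈I}]  ≻  d            otherwise
    d.l  ≻  field(d,l)
    d u  ≻  d

**Theorem C.** For every oracle structure, every closed term without choice operators that is typable in this extension of LR is strongly normalising.

The theorem of [LR] is the special case of terms without oracles. Write N = μX.[Z of {} | S of X], and SⁿZ for its n-th numeral.

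**Corollary D.** Let f be a closed term without choice operators that has type N → B in LR. Then the outermost symbol of the value of f (SⁿZ) is the same for all sufficiently large n. Consequently, neither parity nor a recursor for N is definable in LR.

Theorem A rests on the undecidability of semi-unification and does not use [LR]. Theorem C uses the abstract soundness theorem for circular proofs of [LR], recalled in Section 6.

### The idea behind Theorem A

A solution of a semi-unification instance consists of finite trees whose size has no computable bound. We translate these trees into types. An iteration at a polymorphic type places a copy of one fixed term Δ at every node that the instance forces. Each copy fetches the copies at its two children and runs them.

This is an unbounded recursion, but it needs no recursive type, because each copy is used at a smaller type than its caller. If the instance has no solution, the forced tree is infinite and the traversal never returns.

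The link between polymorphic recursion and semi-unification is classical [H, KTU]. Routing self-application through data is inspired by Parigot's recursor, as presented in [LR].

## 2. The fragment F⁻

Types are those of System F. Below, X⃗ is a possibly empty list of type variables.

- **(var)** If x : ∀X⃗.A is in Γ, then Γ ⊢ x : A[X⃗ := U⃗].
- **(abs)** If Γ, x:A ⊢ t : B and no variable of X⃗ is free in Γ, then Γ ⊢ λx.t : ∀X⃗.(A→B).
- **(app)** If Γ ⊢ t : A→B and Γ ⊢ u : A, then Γ ⊢ t u : B.

These rules are derivable in System F. Since LR has no subsumption rule, we check separately that it contains F⁻.

**Lemma 1.** A closed term that has a closed type A in F⁻ has type A in LR and in LR_Y.

*Proof.* We prove the following by induction on a derivation of Γ ⊢ t : A. Let θ send type variables to closed LR types, and let ρ send each x:B in Γ to a closed choice term ε_{x∈Bθ}(…). Then ⊢ tρ : Aθ in LR.

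For (var), use the rule (ε), then (∀_l) repeatedly, then (=). For (app), use (→_e).

For (abs), put s = (λx.t)ρ. Apply (∀_r) to the variables of X⃗ in turn. This replaces each by a closed choice type ε_X(s ∉ …). Let θ′ be θ updated with these types. Finishing with (=), we derive

    ⊢ s ∈ (A→B)θ′ ⊂ (∀X⃗.(A→B))θ.

This is the first premise of (→_i). Since Γθ′ = Γθ, the second premise is the induction hypothesis for θ′, with ρ extended by x ↦ ε_{x∈Aθ′}(tρ ∉ Bθ′).

For LR_Y, take all ordinal contexts empty. ∎

## 3. The forced tree of a semi-unification instance

*Trees* are given by σ ::= X | σ→σ, and π_b(σ₀→σ₁) = σ_b.

An instance of *simple semi-unification* consists of a set V of m ≥ 1 variables and a finite set 𝒞 of *constraints* (a,α,β,b), where a,b ∈ {0,1} and α,β ∈ V. A *solution* is a triple of substitutions (φ,ψ₀,ψ₁) such that, for every constraint, φβ is an arrow and

    ψ_a(φα) = π_b(φβ).

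We use the following theorem of Dudenhefner [D23], which refines [KTU, D20].

> The halting problem many-one reduces to solvability of simple semi-unification.

Fix an instance. A *position* is a pair p = (α,w) ∈ V × {0,1}\*. We write |p| = |w| and pv = (α,wv). The *roots* are the positions (α,ε), where ε is the empty word.

A *configuration* is a triple (u,α,w) with u,w ∈ {0,1}\*, also written (u,p). It is *terminal* if w = ε. For every constraint (a,α,β,b) and all words u,w, put an undirected edge

    (ua, α, w) — (u, β, bw).

Write ∼ for connectedness. Edges preserve |u|+|w|. An edge remains an edge when a fixed word is prepended to both left words, or appended to both right words.

Call p *forced* if (ε,p) is connected to a terminal configuration. Let 𝒯 be the set of forced positions. It contains the roots. The next lemma is a variant of the argument in [D20].

**Lemma 2.**

1. If pb ∈ 𝒯, then p ∈ 𝒯.
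2. The instance is solvable if and only if 𝒯 is finite. In that case it has a solution in which φα is an arrow for every α ∈ V.

*Proof.* (1) Follow a path from (ε,pb) to a terminal configuration, and stop when the right word first has length one. Its last letter b has not been touched. Deleting that letter throughout gives a path from (ε,p) to a terminal configuration.

(2) Let (φ,ψ₀,ψ₁) be a solution. Put θX = X₀→X₁, with distinct new variables X₀,X₁ for each X, and put ψ′_a(X_b) = π_b(θψ_aX). Then ψ′_aθ = θψ_a, so (θφ,ψ′₀,ψ′₁) is a solution. We may therefore assume that every φα is an arrow.

Assign to (a₁…a_k,α,w) the subtree of ψ_{a₁}⋯ψ_{a_k}φα at address w, if it exists. Adjacent configurations receive the same subtree, or both receive none. Terminal configurations receive arrows. Thus (α,w) ∈ 𝒯 implies that w is an inner node of φα, and 𝒯 is finite.

Conversely, suppose 𝒯 is finite. Take one variable for each connected component, and define

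    τ(p) = τ(p0) → τ(p1)                             if p ∈ 𝒯,
    τ(p) = the variable of the component of (ε,p)    otherwise.

These are finite trees. If (ε,p) ∼ (ε,q), then (ε,pv) ∼ (ε,qv) for all v, so τ(p) = τ(q).

Put φα = τ(α,ε). For p ∉ 𝒯, let ψ_a send the variable τ(p) to τ(q) if (a,p) ∼ (ε,q) for some q. Let it fix all other variables. This is well defined, because (ε,p) ∼ (ε,p′) implies (a,p) ∼ (a,p′).

We claim that (a,p) ∼ (ε,q) always implies ψ_aτ(p) = τ(q). Use induction on the size of τ(p). For p ∉ 𝒯 this is the definition. For p ∈ 𝒯, prepend a to a path from (ε,p) to a terminal configuration. This shows that q ∈ 𝒯, and the induction hypothesis applies to the pairs p0,q0 and p1,q1.

For a constraint (a,α,β,b) we have (a,α,ε) ∼ (ε,β,b). Hence ψ_aφα = τ(β,b) = π_bφβ. Every φα is an arrow because the roots are forced. ∎

We next enumerate 𝒯. For a set S of positions, let

    down_a(S) = { (α,w)  : (a,α,β,b) ∈ 𝒞 and (β,bw) ∈ S },
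    up_a(S)   = { (β,bw) : (a,α,β,b) ∈ 𝒞 and (α,w) ∈ S }.

Define f₀(S) = S and, writing S′ = f_k(S),

    f_{k+1}(S) = S′ ∪ roots ∪ up₀(f_k(down₀ S′)) ∪ up₁(f_k(down₁ S′)).

Note that S ⊆ f_k(S). Put E_k = f_k(∅).

**Lemma 3.** If k ≥ m·4^{|p|}, then p ∈ E_k if and only if p ∈ 𝒯.

*Proof.* Let 𝒯_u be the set of positions p such that (u,p) is connected to a terminal configuration. It contains the roots. Also down_a(𝒯_u) ⊆ 𝒯_{ua} and up_a(𝒯_{ua}) ⊆ 𝒯_u. By induction on k, for all u, S ⊆ 𝒯_u implies f_k(S) ⊆ 𝒯_u. Hence E_k ⊆ 𝒯.

For the converse we prove the following by induction on k.

> Let c₀,…,c_ℓ be a path with ℓ < k and c_ℓ = (ε,q). Suppose that c₀ is terminal, or that c₀ = (ε,r) with r ∈ S. Then q ∈ f_k(S).

The case k = 0 is vacuous. Consider k+1, and put S′ = f_k(S). If ℓ = 0, then q is a root or belongs to S.

Otherwise c_{ℓ−1} = (a,q′) with q ∈ up_a({q′}). Let i be least such that c_i,…,c_{ℓ−1} all have nonempty left words. These words all begin with a. Deleting that letter gives a path of length less than k that ends at (ε,q′).

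If i = 0, the new path starts at a terminal configuration. If i > 0, then c_{i−1} = (ε,r′), and r′ ∈ S′ by the induction hypothesis. The new path then starts at some (ε,r″) with r″ ∈ down_a(S′). In both cases the induction hypothesis gives q′ ∈ f_k(down_a S′), so q ∈ f_{k+1}(S).

Finally, there are m(n+1)2ⁿ ≤ m·4ⁿ configurations with |u|+|w| = n. So a forced position of length n is reached from a terminal configuration by a path of length less than m·4ⁿ. ∎

## 4. The term and its typing

### Data structures

We use the standard encodings [BB]. For a finite ordered index set I, put

    List A      = ∀Z. (A→Z→Z) → Z → Z,
    Σ_{i∈I} A_i = ∀Z. (A_{i₁}→Z) → … → (A_{i_r}→Z) → Z.

The index set will be V or {0,1}, as determined by the subscripts. In the second case we write A₀+A₁. The constructors are the abbreviations

    [t₁,…,t_r] = λc n. c t₁ (… (c t_r n)…),
    ι_i t      = λk_{i₁} … k_{i_r}. k_i t.

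Let n̄ be the Church numeral of n, let Id = λx.x, and let g∘y abbreviate λj. g (y j). Define

    succ  = λn f x. f (n f x)                  : Nat → Nat
    quad  = λn f x. n (λy. f (f (f (f y)))) x  : Nat → Nat
    cat   = λs s′ c n. s c (s′ c n)            : List A → List A → List A
    put_i = λs c n. s (λx. c (ι_i x)) n        : List A_i → List (Σ_j A_j)
    get_i = λs c n. s (λx. x h_{i₁}…h_{i_r}) n : List (Σ_j A_j) → List A_i
    hd    = λs g z. s (λd r. g d) z            : List A → (A→B) → B → B

In get_i we take h_i = c, and h_j = λy z.z for j ≠ i.

Each term has the displayed type in F⁻ for every choice of the type parameters. For instance, in get_i one generalises Z at λc, instantiates s at Z, and instantiates x at Z→Z. Each occurrence of a named term below is typed directly at the instance needed.

Direct β-reduction gives the following behaviour.

- The terms succ and quad add one and multiply by four, and cat concatenates lists.
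- The term put_i tags every list entry with ι_i.
- The term get_i keeps the entries of the form ι_i t and removes their tags.
- We have hd [] g z →\* z and hd [d,…] g z →\* g d.

### The visitor

Define the types

    R      = Nat → Nat,
    Vis(L) = (Nat → List L) → Nat → R → R,
    Tok(L) = Vis(L) + L.

The following two terms do not depend on the instance:

    Go = λy k z. hd (get₀ (y k)) (λd. d (get₁∘y) (quad k) z) z,
    Δ  = λx k z c. Go (get₀∘x) k (Go (get₁∘x) k z) (succ c).

If y : Nat → List Tok(L) and k : Nat, then get₀ (y k) : List Vis(L) and get₁∘y : Nat → List L. Therefore, for every L,

    Go : (Nat → List Tok(L)) → Nat → R → R.                       (1)

Using (1) once at L₀ and once at L₁ gives, for all L₀ and L₁,

    Δ : Vis(Tok(L₀) + Tok(L₁)).                                   (2)

### The enumerator

Encode words and positions by

    ⌜ε⌝ = ι₀ Δ,      ⌜bw⌝ = ι₁ (ι_b ⌜w⌝),      ⌜(α,w)⌝ = ι_α ⌜w⌝.

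Let Roots be the list of the codes of the roots. Let Down_a and Up_a be λs applied to the concatenation, over all constraints (a,α,β,b) with first entry a, of the following terms:

    for Down_a:   put_α (get_b (get₁ (get_β s))),
    for Up_a:     put_β (put₁ (put_b (get_α s))).

The concatenations are formed with cat, and the empty concatenation is []. Finally, with V = {α₁,…,α_m}, define

    Step = λf s. (λs′. cat s′ (cat Roots
                   (cat (Up₀ (f (Down₀ s′))) (Up₁ (f (Down₁ s′)))))) (f s),
    Enum = λk. (λf. f []) (k Step Id),
    G_α  = Go (get_α∘Enum) m̄,
    t_𝒞  = G_{α₁} (G_{α₂} (… (G_{α_m} Id)…)) 0̄.

The term t_𝒞 is computable from the instance. Its definition does not refer to a solution.

**Proposition 4.** If the instance is solvable, then t_𝒞 : Nat in F⁻.

*Proof.* By Lemma 2, take a solution in which every φα is an arrow. Translate trees into types by

    ⟨X⟩ = X,        ⟨σ₀→σ₁⟩ = Tok⟨σ₀⟩ + Tok⟨σ₁⟩.

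Put P = Σ_{α∈V} Tok⟨φα⟩ and P_a = Σ_{α∈V} Tok⟨ψ_aφα⟩. Let X⃗ list the free variables of P. The translation commutes with substitution, so P_a is obtained from P by replacing each X with ⟨ψ_aX⟩.

Each φα is an arrow, so (2) gives Δ : Vis⟨φα⟩. Hence Roots : List P.

Consider a constraint (a,α,β,b). The operations get_β, get₁, get_b and put_α pass successively through the types

    List P,
    List Tok⟨φβ⟩,
    List ⟨φβ⟩,
    List Tok⟨π_b φβ⟩ = List Tok⟨ψ_a φα⟩,
    List P_a.

The operations in Up_a pass through the same types in reverse order. Thus Down_a : List P → List P_a and Up_a : List P_a → List P.

Let Q be the closed type ∀X⃗.(List P → List P). From f : Q, rule (var) gives f : List P → List P and f : List P_a → List P_a. Generalising X⃗ at λs gives Step : Q → Q. Also Id : Q.

Instantiating k : Nat at Q now gives Enum : Nat → List P. By (1), each G_α has type R → R. Hence t_𝒞 : Nat. ∎

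## 5. The behaviour of the term

This section is untyped and does not assume solvability. For a closed term t, let h(t) ∈ ℕ ∪ {∞} be the length of its weak head reduction. The following lemma is standard.

**Lemma 5.** If t →\* t′, then h(t′) ≤ h(t).

*Proof.* It suffices to treat one parallel reduction step t ⇒ t′ (see [T]) with h(t) finite. Use induction on h(t). If t is an abstraction, so is t′.

Otherwise t = (λx.a) b c⃗, with weak head reduct s = a[x:=b] c⃗. The term t′ is either (λx.a′) b′ c⃗′ or s′ = a′[x:=b′] c⃗′, where the primed terms are parallel reducts. In both cases h(t′) ≤ 1+h(s′). Since s ⇒ s′, we get h(t′) ≤ 1+h(s) = h(t). ∎

**Proposition 6.** If 𝒯 is finite, then t_𝒞 reduces to the Church numeral of |𝒯|. If 𝒯 is infinite, then h(t_𝒞) = ∞.

*Proof.* Say that a closed term *lists* a set of terms if it reduces to a list whose entries are exactly the members of that set, with repetitions allowed.

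If s lists the codes of S, then Down_a s lists the codes of down_a(S), and Up_a s lists those of up_a(S). By induction on k, the term Step^k(Id) s therefore lists the codes of f_k(S). So Enum k̄ lists the codes of E_k.

A closed term y is a *source for p* if, for every k, the term y k̄ lists {⌜v⌝ : pv ∈ E_k}. Then get_α∘Enum is a source for (α,ε). If y is a source for p, then get_b∘(get₁∘y) is a source for pb.

A *call for p* is a term G = Go y K, where y is a source for p and K is a closed term reducing to the numeral of m·4^{|p|}. In particular, G_α is a call for (α,ε).

By Lemma 3, get₀ (y K) lists {Δ} if p ∈ 𝒯, and lists ∅ otherwise. So for all closed z and c,

    G z c →* z c                       if p ∉ 𝒯,                  (3)
    G z c →⁺ G⁰ (G¹ z) (succ c)        if p ∈ 𝒯.                  (4)

Here G^b = Go (get_b∘(get₁∘y)) (quad K) is a call for pb. The reduction (4) begins with a weak head step, the contraction of Go y.

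Let n(p) be the number of words v with pv ∈ 𝒯. By Lemma 2(1), n(p) = 0 for p ∉ 𝒯. For p ∈ 𝒯 we have n(p) = 1+n(p0)+n(p1). Induction with (3) and (4) gives

    G z c →* z (succ^{n(p)} c)         if n(p) is finite.         (5)

If 𝒯 is finite, m applications of (5) prove the first assertion.

We claim that h(G z c) = ∞ whenever G is a call for a position p with n(p) = ∞. Otherwise, choose a counterexample with h(G z c) least.

If n(p0) = ∞, the right side of (4) is another term of this form. If n(p0) is finite, then n(p1) = ∞. By (5), the right side of (4) then reduces to some G¹ z c′, which is again of this form. In both cases the reduction begins with a weak head step. By Lemma 5, the new term has strictly smaller h, a contradiction.

If 𝒯 is infinite, let α_i be the first variable with n(α_i,ε) = ∞. By (5), t_𝒞 reduces to some G_{α_i} z c. The claim and Lemma 5 give h(t_𝒞) = ∞. ∎

**Proof of Theorem A.** Let r be the many-one reduction from the halting problem. By Lemma 2 and Propositions 4 and 6, the term t_{r(M)} has all the required properties except possibly the bound on the running time.

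To obtain that bound, use Kleene's recursion theorem to compute from M the following machine M′. It first computes the instance r(M′). Then, for n = 0,1,2,…, it performs two tests in order.

1. If r(M′) has no forced position of length n, it loops forever. This is decided by a search in a finite graph.
2. If M halts within n steps, it halts.

The first exit is never taken. If it were, 𝒯 would be finite by Lemma 2(1), so r(M′) would be solvable although M′ does not halt. Hence M′ halts exactly when M does.

If M halts after n steps, there are forced positions of all lengths 0,…,n, so |𝒯| > n. Take t_M = t_{r(M′)}. ∎

**Proof of Corollary B.** (1) M halts if and only if t_M ∈ 𝒦.

(2) Such a function would give a computable bound on the running time of every halting machine.

(3) If M halts, then t_M : Nat in both systems by Lemma 1. Otherwise t_M has an infinite weak reduction, so it has no type in either system by [LR, Theorems 7.25 and 8.18]. ∎

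## 6. Normalisation with infinite data

We now prove Theorem C, using the syntax and rule names of [LR].

### Candidates

A *value* is an abstraction, a record, a term C u, or an oracle. A *frame* E has one of the forms

    □ u,        □.l,        [□ | (C_i → t_i)_{i∈I}].

For every value v, the term E[v] is a redex with a unique contractum, written E·v. As in [LR], a runtime error such as projecting from an abstraction contracts to the divergent term Ω.

Head reduction contracts a redex lying under a sequence of frames. Every closed term is either a value or has exactly one head reduct.

Let 𝒮 be the set of closed, strongly normalising terms without choice operators. For t ∈ 𝒮, let val(t) be the value reached by head reduction. A *candidate* is a set Φ with D ⊆ Φ ⊆ 𝒮 such that, for all t ∈ 𝒮,

    t ∈ Φ  ⇔  val(t) ∈ Φ.

Candidates are closed under nonempty unions and intersections. The greatest is 𝒮, and the least is ⊥ = {t ∈ 𝒮 : val(t) ∈ D}. This is the Tait–Girard method with oracles in place of neutral terms. Like Girard's daimon [G], oracles inhabit every type.

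**Lemma 7.** Let t and all terms in the frame E belong to 𝒮. For every candidate Φ,

    E[t] ∈ Φ  ⇔  E·val(t) ∈ Φ.

*Proof.* The term E[t] head-reduces to E·val(t). So it suffices to show that E·val(t) ∈ 𝒮 implies E[t] ∈ 𝒮.

Inspection of the rules shows that reducing inside E or v changes E·v by zero or more reduction steps. Consequently, suppose s has head reduct s₁ and s ≻ s′ is not a head step. Then s′ has a head reduct s₁′ with s₁ ≻\* s₁′. By induction on the maximal reduction length of s ∈ 𝒮, it follows that s ≻\* s′ implies val(s) ≻\* val(s′).

Now use induction on the sum of the maximal reduction lengths of t and of the terms in E. One possible reduct of E[t] is E·t, when t is a value, and it lies in 𝒮 by assumption. Every other one-step reduct is some E′[t′] with a smaller sum and with E·val(t) ≻\* E′·val(t′). It lies in 𝒮 by the induction hypothesis. ∎

### Interpretation

Interpret types as follows. Strict and extensible record types receive the same interpretation.

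    ⟦A→B⟧          = { t ∈ 𝒮 : t u ∈ ⟦B⟧ for all u ∈ ⟦A⟧ }
    ⟦{l_i : A_i}⟧  = { t ∈ 𝒮 : t.l_i ∈ ⟦A_i⟧ for all i }
    ⟦[C_i of A_i]⟧ = ⊥ ∪ { t ∈ 𝒮 : val(t) = C_i u for some i and u ∈ ⟦A_i⟧ }
    ⟦∀X.A⟧         = ⋂_Φ ⟦A[X:=Φ]⟧
    ⟦∃X.A⟧         = ⋃_Φ ⟦A[X:=Φ]⟧
    ⟦μ_κ F⟧        = ⊥ ∪ ⋃_{o<⟦κ⟧} ⟦F(μ_o F)⟧
    ⟦ν_κ F⟧        = 𝒮 ∩ ⋂_{o<⟦κ⟧} ⟦F(ν_o F)⟧

All these sets are candidates. For arrows and records this follows from Lemma 7, together with the fact that applying or projecting an oracle contracts to an oracle.

Ordinals and choice operators are treated as in [LR]. A choice operator denotes a witness of its defining property whenever one exists, and interpretation commutes with substitution. When there is no witness, we use an oracle for a term, 𝒮 for a type, and 0 for an ordinal. The ordinal ⟦∞⟧ is uncountable.

The judgment t : A is *true* if ⟦t⟧ ∈ ⟦A⟧. The judgment γ ⊢ t ∈ A ⊂ B is *true* if ⟦t⟧ ∈ ⟦A⟧ implies ⟦t⟧ ∈ ⟦B⟧ whenever all ordinals in γ are nonzero.

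We cite two results that [LR] states abstractly, independently of its particular realisability model.

- **[LR, Lemma 2.12].** If γ ⊢ τ < κ is derivable and the ordinals in γ are nonzero, then ⟦τ⟧ < ⟦κ⟧.
- **[LR, Theorem 4.14].** If all deduction rules other than the generalisation and induction rules preserve truth, then every sequent with a well-founded circular proof is true.

### Proof of Theorem C

We check that every rule preserves truth, identifying expressions with their interpretations.

**Typing rules.** The rules (ε), (→_i), (×_i) and (+_i) first establish a type for the term and then change it through a subtyping premise. Only the first part needs checking.

- The oracle axiom and the rules (ε), (→_e), (×_e) and (+_i) hold by definition.
- **(→_i).** The premise t[x := ε_{x∈A}(t∉B)] ∈ B implies t[x:=u] ∈ B for every u ∈ A. Taking an oracle for u shows that λx.t ∈ 𝒮. Lemma 7 then gives λx.t ∈ A→B.
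- **(×_i).** A record with fields t_i ∈ A_i belongs to 𝒮. Its projections belong to the A_i by Lemma 7.
- **(+_e).** Let t ∈ [C_i of A_i] and t_i ∈ A_i→B, and let E be the case frame. If val(t) = C_j u, then E·val(t) = t_j u ∈ B. If val(t) is an oracle d, then E·d is either d or some t_j arg(d). Both belong to B, since every candidate contains D. Lemma 7 gives E[t] ∈ B.

**Subtyping rules.** Assume that t belongs to the left-hand type. In particular, t ∈ 𝒮.

- **(=)** is trivial.
- **(→).** Suppose t ∈ A₁→B₁ but t ∉ A₂→B₂. Then u = ε_{x∈A₂}(t x ∉ B₂) satisfies u ∈ A₂ and t u ∉ B₂. The first premise gives u ∈ A₁, so t u ∈ B₁. The second gives t u ∈ B₂, a contradiction.
- **The three record rules.** For each label l_i required on the right, we have t.l_i ∈ A_i. The corresponding premise gives t.l_i ∈ B_i.
- **(+).** The case t ∈ ⊥ is immediate. Otherwise val(t) = C_j u with u ∈ A_j. Recall that t.C_j means [t | C_j → λx.x]. By two uses of Lemma 7, t.C_j and u belong to the same candidates. The premise t.C_j ∈ A_j ⊂ B_j therefore gives u ∈ B_j.
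- **(∀_l), (∃_r).** These hold because the instantiating type denotes a candidate.
- **(∀_r), (∃_l).** By the definition of the witnesses, t ∈ B[X := ε_X(t∉B)] implies t ∈ ∀X.B. Likewise, t ∈ ∃X.B implies t ∈ B[X := ε_X(t∈B)].
- **(μ_r), (ν_l).** For τ < κ we have F(μ_τF) ⊆ μ_κF and ν_κF ⊆ F(ν_τF).
- **(μ_r^∞), (ν_l^∞).** The stages μ_oF are increasing subsets of the countable set 𝒮. Two consecutive stages therefore agree at some countable ordinal, and the sequence is constant from there on. Hence F(μ_∞F) ⊆ μ_∞F. Dually, ν_∞F ⊆ F(ν_∞F).
- **(μ_l).** The case t ∈ ⊥ is immediate. Otherwise t ∈ F(μ_oF) for some o < κ. So κ ≠ 0, the ordinal witness of the rule is such an o, and the premise applies.
- **(ν_r).** If t ∉ ν_κF, then t ∉ F(ν_oF) for some o < κ. So κ ≠ 0 and the ordinal witness is such an o. This contradicts the premise.

By [LR, Theorem 4.14], every typable closed term without choice operators belongs to a candidate, and hence to 𝒮. ∎

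## 7. There is no recursor for unary numbers

**Proof of Corollary D.** Take D = {d₀,d₁,…} with tag(d_i) = S, arg(d_i) = d_{i+1} and field(d_i,l) = d_i. Thus d₀ behaves as the infinite numeral.

The term f d₀ is typable. By Theorem C, its head reduction s₀,s₁,…,s_k ends in a value. The term s_j contains only oracles d_i with i ≤ j.

Fix n > k. Let s° be the result of replacing each d_i in s by S^{n−i}Z. Then s₀° = f (SⁿZ) is typable, hence strongly normalising. We show successively, for j < k, that s_j° head-reduces in one step to s_{j+1}°. Let E[v] be the head redex of s_j.

- If v is not an oracle, the replacement commutes with the contraction.
- If v = d_i and E is a case frame with an S-branch t, the contractum is t d_{i+1}. After replacement, the contractum is t° (S^{n−i−1}Z), as required.
- In any other case with v = d_i, the replaced redex is a runtime error and contracts to Ω. This is impossible, because s_j° is a reduct of s₀°.

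Thus val(f (SⁿZ)) = s_k°, whose outermost symbol does not depend on n > k.

Now suppose that a closed term Rec has type ∀P. P → (N→P→P) → N → P in LR and satisfies, up to conversion,

    Rec a g (S⁰Z)   = a,
    Rec a g (Sⁿ⁺¹Z) = g (SⁿZ) (Rec a g (SⁿZ)).

Let Bool = [True of {} | False of {}], and put

    g = λp b. [b | True → λx. False{} | False → λx. True{}],
    f = (λr. r (True{}) g) Rec.

Then f : N → Bool in LR, and f (SⁿZ) is convertible to True{} for even n and to False{} for odd n. The reduction rules are left-linear and non-overlapping, hence confluent [KOR]. So the outermost constructor of val(f (SⁿZ)) alternates with n. This contradicts the first part. ∎
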